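\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Perf}{\mathsf{perf}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GSpc}{G\text{-}\Spc}
\newcommand{\id}{\operatorname{id}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
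\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Balmer spectra of equivariantizations]{Balmer spectra of equivariantizations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a monoidal triangulated category $\bK$ and on an enhancement of it. When $|G|$ is invertible, Huang and Vashaw identified the Balmer spectrum of the equivariantization $\bK^G$ with the space of $G$-prime ideals of $\bK$. We remove the hypothesis on $|G|$. We prove that $\Spc\bK^G$ is glued from the spectra attached to subgroups of prime power order, or to elementary abelian subgroups in the DG case. It agrees with the space of $G$-primes exactly when, at each prime of $\bK$, a Tate construction for the stabilizer vanishes; in particular, it is enough that the stabilizers have invertible order. No braiding, rigidity or Noetherian hypothesis is needed. For arbitrary groups, we identify the space of semiprime $G$-primes with the sobrification of the orbit space.
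\end{abstract}

\maketitle

\section{Introduction}

The thick ideals of a tensor-triangulated category $\bK$ are governed by its Balmer spectrum $\Spc\bK$ \cite{Bal05}, and this space is still available when the tensor product is not commutative \cite{BKS,NVY1}. Many monoidal categories are built from smaller ones by a group action, so one would like to know how the spectrum responds to such an action. For a group $G$ acting on a monoidal triangulated category $\bK$, Huang and Vashaw \cite{HV} introduced the space $\GSpc\bK$ of $G$-prime ideals and showed that it is the spectrum of the crossed product $\bK\rtimes G$. They also identified it with the spectrum of the equivariantization $\bK^G$ when $G$ is finite and $|G|$ is invertible in the base field. Finally, when $\bK$ is left or right rigid and $\Spc\bK$ is Noetherian, they proved that its points are the $G$-orbits in $\Spc\bK$ and that its specialization-closed subsets classify the $G$-invariant thick ideals.

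The restriction on $|G|$ is a substantial one. If $G$ acts trivially on the derived category of a field $\kk$, then $\GSpc\bK$ is a point, whereas the spectrum of $\mathsf D^b(\kk G)$ is the homogeneous spectrum of $H^*(G,\kk)$. This leaves the following questions.
\begin{enumerate}
\item What is $\Spc\bK^G$ when $|G|$ is not invertible?
\item For which actions does it agree with $\GSpc\bK$?
\item What is $\GSpc\bK$ without rigidity or Noetherianity?
\end{enumerate}

For the first two questions, we need the action to be \emph{enhanced}, that is, to come from an action on a monoidal stable $\infty$-category. For $H\le G$ we then define $\bK^H$ by taking homotopy fixed points. This is the usual equivariantization when $|H|$ is invertible. Besides the Balmer topology, in which supports of objects are closed, we use the \emph{support topology}, in which they form a basis of open sets. The open sets of the latter classify semiprime ideals \cite{DM}. A category is \emph{principally closed} if the intersection of any two supports is a support, as happens when it is braided or has a thick generator. We write $G_\bP$ for the stabilizer of a prime $\bP$.

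\begin{theorem}\label{main}
{\rm(See Theorems \ref{sober}, \ref{quillen} and \ref{local}.)}
Let $G$ be a group acting on a monoidal triangulated category $\bK$. In {\rm(1)} and {\rm(2)}, let $G$ be finite and the action enhanced.
\begin{enumerate}
\item Let $\cF$ be the family of subgroups of prime power order, or, if the action is $\ZZ$-linear, the family of elementary abelian subgroups. Restriction induces a bijection
\[
\colim_{G/H,\ H\in\cF}\Spc\bK^H\longrightarrow\Spc\bK^G .
\]
It is a homeomorphism for the support topologies. It is also one for the Balmer topologies if the categories $\bK^H$, $H\in\cF$, are principally closed.
\item The space $\GSpc\bK$ embeds as a closed subspace of $\Spc\bK^G$. The embedding is a homeomorphism if and only if the Tate construction
\[
\End_{\bK/\bP}(\unit)^{tG_\bP}
\]
on the endomorphism spectrum of the unit vanishes for every $\bP\in\Spc\bK$. This holds if $|G_\bP|$ is invertible in $\bK/\bP$ for every $\bP$, for instance if $G$ acts freely on $\Spc\bK$.
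\item In the support topology, the space of semiprime $G$-primes is the sobrification of $(\Spc\bK)/G$, and its open sets classify the semiprime $G$-invariant ideals. Its points are the $G$-orbits if $G$ is finite, or if the support topology on $\Spc\bK$ is scattered, as it is when $\Spc\bK$ is Noetherian. Every $G$-prime is semiprime if $G$ is finite or $\bK$ is left or right rigid.
\end{enumerate}
\end{theorem}

Part (1) also holds for stable categories of finite tensor categories in characteristic $p$ (Corollary \ref{ftc}). For left or right rigid, principally closed $\bK$, only the subgroups that fix a point of $\Spc\bK$ are needed (Proposition \ref{vertexfix}). We do not know whether this last refinement holds for all $\bK$.

The examples in the paper mark the limits of the theorem. Neither family in (1) can be made smaller in general, and the statement about Balmer topologies needs some hypothesis. The condition in (2) cannot be tested on subgroups of prime order. Moreover, $\Spc\bK^G$ can be non-Noetherian when $\Spc\bK$ is a point, so the pieces $\Spc\bK^H$ in (1) cannot in general be computed from the $G$-space $\Spc\bK$.

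Part (1) is a noncommutative form of Quillen stratification \cite{Qui}. For symmetric categories over $\mathbb F_p$ it follows from Balmer's theory of separable extensions \cite{Bal16}; see \cite{BS,BCHNP,Lau} for related results in homotopy theory and for quotient stacks. Lemma \ref{maps} adapts arguments from \cite{Bal16}. Some care is needed, since the noncommutative spectrum is not functorial \cite{Mil}. In the symmetric case, the spectrum is known to be an orbit space for various faithful Galois extensions \cite{Mat,BCHNPS}. We have not seen the criterion in (2) elsewhere, even for symmetric categories. Its proof uses ghost maps \cite{Chr} and the nilpotence formalism of Mathew, Naumann and Noel \cite{MNN}; the main new step is Lemma \ref{key}. Part (3) is more elementary. It builds on De Deyn and Miller's classification of semiprime ideals \cite{DM}, and for finite groups it follows the ring-theoretic argument of Lorenz and Passman \cite{LP}.

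\section{Monoidal triangular preliminaries}

Throughout, $\bK$ is an essentially small monoidal triangulated category. We follow \cite{NVY1,HV,DM}.
\begin{enumerate}
\item \emph{Ideal} means thick two-sided ideal, and $\langle\bS\rangle$ is the ideal generated by $\bS$. The thick subcategory $\bI+\bJ$ generated by two ideals is an ideal. If $\bI\otimes\bJ$ lies in an ideal $\bL$, then so does $(\bL+\bI)\otimes(\bL+\bJ)$.
\item A proper ideal $\bP$ is \emph{prime} if $\bI\otimes\bJ\subseteq\bP$ forces $\bI\subseteq\bP$ or $\bJ\subseteq\bP$. Equivalently, $A\otimes\bK\otimes B\subseteq\bP$ forces $A\in\bP$ or $B\in\bP$. An intersection of primes is \emph{semiprime}.
\item We call $\bK$ \emph{half-rigid} if it is left or right rigid. All ideals are then semiprime \cite[Proposition 4.1.1]{NVY2}.
\item The \emph{support} of $A$ is $V(A)=\{\bP\in\Spc\bK:A\notin\bP\}$. The closed sets of the \emph{Balmer topology} are the intersections of supports. This is the topology meant when none is named.
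\item The open sets of the \emph{support topology} are the unions of supports. Its closed sets are the sets $Z(\bI)=\{\bP:\bI\subseteq\bP\}$, and $\bI\mapsto Z(\bI)$ is a bijection from semiprime ideals to closed sets \cite[Theorem A]{DM}. In \cite{DM} this topology is called the pseudo-Hochster dual.
\item We call $\bK$ \emph{principally closed} if each $V(A)\cap V(B)$ is a support. If $S$ is a thick generator, this intersection is $V(A\otimes S\otimes B)$. If $\bK$ is half-rigid and principally closed, then $\Spc\bK$ is a spectral space whose quasi-compact opens are the complements of supports \cite[Theorem B]{DM}.
\item Let $\bS$ be a class of objects closed under shifts. An object has \emph{length at most $n$} over $\bS$ if it is a summand of an $n$-step extension of objects of $\bS$. The objects of finite length form the thick subcategory generated by $\bS$.
\end{enumerate}

We will use the usual prime lifting lemma, cf.\ \cite[Theorem 3.2.3]{NVY1}.

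\begin{lemma}\label{lifting}
Let $\bS$ be a nonempty class of objects, closed under isomorphism, such that $A\otimes\bK\otimes B$ meets $\bS$ for all $A,B\in\bS$. Every ideal disjoint from $\bS$ lies in a prime disjoint from $\bS$.
\end{lemma}

\begin{proof}
Enlarge the ideal to one that is maximal among those disjoint from $\bS$. Any two strictly larger ideals meet $\bS$, and hence so does their product.
\end{proof}

\section{Group action preliminaries}\label{prelim}

An action of $G$ on $\bK$ is given by monoidal triangulated autoequivalences $T_g$, with coherent isomorphisms $T_gT_h\cong T_{gh}$. A \emph{$G$-ideal} is an ideal stable under all $T_g$. A proper $G$-ideal is a \emph{$G$-prime} if it satisfies the prime condition for products of $G$-ideals. The sets $V^G(A)=\{\bQ\in\GSpc\bK:A\notin\bQ\}$ define a Balmer topology and a support topology on $\GSpc\bK$ as above.

In the rest of this section $G$ is finite.

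\begin{definition}
The action is \emph{enhanced} if $\bK$ is the homotopy category of a small stable $\infty$-category $\cK$ with a biexact monoidal structure \cite{Lur}, and the action is induced by an action of $G$ on $\cK$ by exact monoidal functors. It is \emph{$\ZZ$-linear} if there is a $G$-equivariant exact monoidal functor $\Perf(\ZZ)\to\cK$, where $G$ acts trivially on the source. For $H\le G$, the \emph{equivariantization} $\bK^H$ is the homotopy category of $\cK^{hH}$.
\end{definition}

Actions on pretriangulated monoidal DG categories are enhanced and $\ZZ$-linear. If $|H|$ is invertible, the higher cohomology of $H$ with coefficients in the morphism groups vanishes, and $\bK^H$ is the category considered in \cite{HV}.

Write ${}^gH=gHg^{-1}$. For $L\le H\le G$ there are restriction functors $\Res^H_L$, induction functors $\Ind_L^H$, and conjugation equivalences $T_g:\bK^H\to\bK^{{}^gH}$. They have the following standard properties.
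\begin{enumerate}
\item[(E1)] All are triangulated and compatible with composition, and $\Res$ and $\Ind$ commute with conjugation. Both $\Res$ and $T_g$ are monoidal, and $T_h$ is isomorphic to the identity on $\bK^H$ for $h\in H$.
\item[(E2)] $\Ind$ is left and right adjoint to $\Res$, and
\[
\Ind(B)\otimes X\cong\Ind(B\otimes\Res X),\qquad X\otimes\Ind(B)\cong\Ind(\Res X\otimes B).
\]
\item[(E3)] For $L,H\le G$ there is a Mackey formula
\[
\Res^G_L\Ind_H^GB\cong\bigoplus_{g\in L\backslash G/H}\Ind^L_{L\cap{}^gH}\Res^{{}^gH}_{L\cap{}^gH}T_gB .
\]
\item[(E4)] $\Res^H_1:\bK^H\to\bK$ is conservative.
\end{enumerate}
These properties also hold in the setting of \cite{HV}, where the action is not assumed to lift.

For a $G$-ideal $\bI$, let $\bI^G=\{X\in\bK^G:\Res^G_1X\in\bI\}$. The Verdier quotient $\bK/\bI$ inherits an enhanced action, and the quotient functor commutes with restriction and induction. The resulting functor $\bK^G/\bI^G\to(\bK/\bI)^G$ is not fully faithful in general. We write $\wh\cK$ for the ind-completion of $\cK$, and $\wh\bK^H$ for the homotopy category of $\wh\cK^{hH}$. It contains $\bK^H$ as a full subcategory, and (E1)--(E4) hold for these larger categories as well.

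\section{The core map and the space of $G$-primes}

Here the action need not be enhanced. The \emph{core} of an ideal $\bI$ is $c(\bI)=\bigcap_gT_g\bI$, the largest $G$-ideal inside $\bI$. The core of a prime is a semiprime $G$-prime. We write $\GSpc_s\bK$ for the subspace of semiprime $G$-primes, which is all of $\GSpc\bK$ if $\bK$ is half-rigid.

\begin{proposition}\label{finite}
If $G$ is finite, then $c$ induces a bijection $(\Spc\bK)/G\to\GSpc\bK$, and distinct primes in one orbit are incomparable. In particular, every $G$-prime is semiprime.
\end{proposition}

\begin{proof}
If $T_g\bP\subseteq\bP$, then equality holds because $g$ has finite order. Suppose that two primes satisfy $c(\bP)=c(\bP')$. Then $\bP'$ contains the product of the finitely many $T_g\bP$, so $T_g\bP\subseteq\bP'$ for some $g$. Likewise $T_h\bP'\subseteq\bP$ for some $h$. The inclusions $T_{hg}\bP\subseteq T_h\bP'\subseteq\bP$ are then equalities.

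Now let $\bQ$ be a $G$-prime. As $G$ is finite, $c$ commutes with unions of chains, so there is an ideal $\bP$ maximal among those with core $\bQ$. Suppose $\bI\otimes\bJ\subseteq\bP$, with $\bI,\bJ\supseteq\bP$. Then $c(\bI)\otimes c(\bJ)\subseteq\bQ$, so one of $\bI,\bJ$ has core $\bQ$ and therefore equals $\bP$. Thus $\bP$ is prime.
\end{proof}

This proof uses only the action on isomorphism classes of objects.

Recall that the \emph{sobrification} of a space $\Omega$ is the set of its irreducible closed subsets, with open sets $\{Z:Z\cap U\ne\varnothing\}$ for $U\subseteq\Omega$ open. It has the same lattice of open sets as $\Omega$. The canonical map to it sends a point to its closure, and is bijective exactly when $\Omega$ is sober. A space is \emph{scattered} if each nonempty closed subset has an isolated point.

\begin{theorem}\label{sober}
Let $G$ be any group acting on $\bK$, and use the support topologies.
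\begin{enumerate}
\item The map $\bQ\mapsto Z(\bQ)/G$ identifies $\GSpc_s\bK$ with the sobrification of $(\Spc\bK)/G$, and identifies the core map with the canonical map. The open subsets of $\GSpc_s\bK$ are in bijection with the semiprime $G$-ideals.
\item If $G$ is finite or $\Spc\bK$ is scattered, then $c$ induces a homeomorphism $(\Spc\bK)/G\to\GSpc_s\bK$, and $V^G(A)\cap\GSpc_s\bK=c(V(A))$.
\item If the Balmer topology on $\Spc\bK$ is Noetherian, then {\rm(2)} applies, and the open sets in {\rm(1)} are the specialization-closed sets of the Balmer topology.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The closed subsets of $(\Spc\bK)/G$ are the sets $Z(\bI)/G$ for $G$-ideals $\bI$, and they correspond bijectively to the semiprime $G$-ideals. For a semiprime ideal $\bQ$ we have
\[
\bI\subseteq\bQ\iff Z(\bQ)\subseteq Z(\bI),\qquad
\bI\otimes\bJ\subseteq\bQ\iff Z(\bQ)\subseteq Z(\bI)\cup Z(\bJ).
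\]
So a semiprime $G$-ideal $\bQ$ is $G$-prime if and only if $Z(\bQ)/G$ is irreducible. The topologies agree because $Z(\bQ)$ meets $V(A)$ exactly when $A\notin\bQ$. Finally, the closure of the orbit of $\bP$ is $Z(c(\bP))$.

(2) By (1) it suffices to prove bijectivity. For finite $G$ this is Proposition \ref{finite}. In the scattered case, let $Z$ be an invariant closed set with $Z/G$ irreducible, and let $\bP$ be isolated in $Z$. The orbit of $\bP$ is open in $Z$, hence dense. Any dense orbit in $Z$ contains $\bP$, so there is exactly one. The last formula holds because $A\notin c(\bP)$ means that some translate of $\bP$ lies in $V(A)$.

(3) The Balmer closure $\{\bP':\bP'\subseteq\bP\}$ of $\bP$ is an intersection of supports. By Noetherianity it is a finite intersection, and so it is open in the support topology. Primes satisfy the descending chain condition, and a minimal member of any set of primes is isolated in that set. Thus $\Spc\bK$ is scattered. Also, arbitrary intersections of open sets are open, and this property passes to the quotient $\GSpc_s\bK$. The Balmer closure of a $G$-prime is an intersection of sets $V^G(A)$, so it is open. Conversely, every open set is a union of Balmer-closed sets.
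\end{proof}

\begin{example}
For infinite groups the sobrification cannot be omitted. Let $Y$ be a Stone space with an action of $G=\ZZ$, and let $R$ be the ring of locally constant functions $Y\to\kk$. The spectrum of $\Perf(R)$ is $Y$ in both topologies \cite{Tho}. For a minimal action on the Cantor set there are uncountably many orbits but only one $G$-prime. Now take the shift on $Y=D^{\ZZ}$, where $D$ is the one-point compactification of an uncountable discrete set. Then $Y/G$ is irreducible, but no orbit is dense because $Y$ is not separable. So $0$ is a $G$-prime that is not the core of a prime.
\end{example}

\begin{example}
Without rigidity, a $G$-prime need not be semiprime. Let $\bK$ be a direct sum of copies of $\mathsf D^b(\kk)$, with generators $\kk_S$ indexed by the finite sets $S\subset\ZZ$. Put $\kk_S\otimes\kk_{S'}=\kk_{S\cup S'}$ if $S\cap S'=\varnothing$, and $0$ otherwise. The only prime is generated by the $\kk_S$ with $S\neq\varnothing$. For the translation action of $\ZZ$, the zero ideal is nevertheless a $\ZZ$-prime, since any two finite sets have disjoint translates.
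\end{example}

\section{Primes and vertices in the equivariantization}\label{strat}

From now on $G$ is finite and the action is enhanced, unless stated otherwise. Up to and including Theorem \ref{quillen}, we use only (E1)--(E3).

Set $\Lambda^G_H=\Ind_H^G\unit$, abbreviated to $\Lambda_H$. For $X\in\bK^G$ we have
\begin{equation}\label{central}
\Lambda_H\otimes X\cong\Ind^G_H\Res^G_HX\cong X\otimes\Lambda_H .
\end{equation}
Hence a prime containing $\Lambda_H\otimes X$ contains $\Lambda_H$ or $X$. By (E3), each $B\in\bK^H$ is a summand of $\Res\Ind B$. So $\Ind B$ is a summand of $\Lambda_H\otimes\Ind B$, and $\langle\Lambda_H\rangle$ is the thick subcategory generated by the objects induced from $H$.

\begin{lemma}\label{maps}
For $H\le G$, the rule $r_H^G(\bP)=(\Res^G_H)^{-1}(\bP)$ defines a map $\Spc\bK^H\to\Spc\bK^G$. It satisfies
\[
(r_H^G)^{-1}(V(X))=V(\Res X),\qquad r_H^G(V(B))=V(\Ind B).
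\]
\end{lemma}

\begin{proof}
Write $r=r_H^G$. The ideal $r(\bP)$ is proper. Suppose $X\otimes\bK^G\otimes Y\subseteq r(\bP)$. For each $B\in\bK^H$, the object $\Res X\otimes B\otimes\Res Y$ is a summand of $\Res(X\otimes\Ind B\otimes Y)\in\bP$. So $X$ or $Y$ lies in $r(\bP)$, which is therefore prime. The first formula is immediate. The inclusion $r(V(B))\subseteq V(\Ind B)$ holds since $B$ is a summand of $\Res\Ind B$.

Next we show that every $\bQ\in V(\Lambda_H)$ is in the image of $r$. Let $\bQ'=\{B\in\bK^H:\Ind B\in\bQ\}$. This thick subcategory is a right ideal, because $\Ind(B\otimes C)$ is a summand of $\Ind(B\otimes\Res\Ind C)\cong\Ind B\otimes\Ind C$. Similarly it is a left ideal. By \eqref{central}, $\Res X\in\bQ'$ if and only if $X\in\bQ$. Lemma \ref{lifting}, applied to $\{\Res X:X\notin\bQ\}$, gives a prime $\bP\supseteq\bQ'$ with $r(\bP)=\bQ$.

We prove $V(\Ind B)\subseteq r(V(B))$ by induction on $|G|$, and may assume $H\ne G$. Let $\Ind B\notin\bQ$. Then $\Lambda_H\notin\bQ$, so $\bQ=r(\bP)$ for some $\bP$. By (E3) there is $g\in G$ such that, with $L=H\cap{}^gH$, we have $\Ind_L^H\Res^{{}^gH}_LT_gB\notin\bP$. The inductive hypothesis for $L\le H$ gives $\bP_1\in\Spc\bK^L$ with $r_L^H(\bP_1)=\bP$ and $\Res^{{}^gH}_LT_gB\notin\bP_1$. The prime $T_g^{-1}r_L^{{}^gH}(\bP_1)$ lies in $V(B)$, and its image under $r$ is $r_L^G(\bP_1)=\bQ$.
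\end{proof}

The next definition is modeled on Green's vertices of modules.

\begin{definition}
A \emph{vertex} of $\bQ\in\Spc\bK^G$ is a subgroup $H$ minimal with $\Lambda_H\notin\bQ$. We write $\Spc^+\bK^H$ for the set of primes of $\bK^H$ that contain $\Lambda_L^H$ for all proper subgroups $L<H$, that is, whose vertex is $H$.
\end{definition}

\begin{proposition}\label{strata}
The vertices of a prime of $\bK^G$ form one conjugacy class. The preimage under $r_H^G$ of the set of primes with vertex $H$ is $\Spc^+\bK^H$, and the fiber over each such prime is one $N_G(H)$-orbit. Thus, as sets,
\[
\Spc\bK^G=\coprod_{(H)}(\Spc^+\bK^H)/N_G(H),
\]
where $(H)$ runs over the conjugacy classes of subgroups.
\end{proposition}

\begin{proof}
Conjugates of a vertex are vertices, since $\Lambda_{{}^gH}\cong\Lambda_H$. If $H$ and $L$ are vertices of $\bQ$, then $\bQ$ does not contain
\[
\Lambda_H\otimes\Lambda_L\cong\bigoplus_{g\in H\backslash G/L}\Lambda_{H\cap{}^gL}.
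\]
Minimality gives $H=H\cap{}^gL={}^gL$ for some $g$.

Let $\bQ=r_H^G(\bP)$, so that $\Lambda_H\notin\bQ$. For $L<H$, the object $\Res^G_H\Lambda_L$ is a sum of objects $\Lambda^H_{L'}$ with $L'<H$, one of which is $\Lambda_L^H$. Hence $H$ is a vertex of $\bQ$ if and only if $\bP\in\Spc^+\bK^H$. By Lemma \ref{maps}, every prime with vertex $H$ arises in this way.

A prime $\bP\in\Spc^+\bK^H$ contains all objects induced from proper subgroups of $H$. In the Mackey formula for $\Res^G_H\Ind^G_HB$, this includes all terms with $g\notin N_G(H)$. Therefore
\[
\{B\in\bK^H:\Ind B\in\bQ\}=\bigcap_{g\in N_G(H)}T_g\bP .
\]
So $\bQ$ determines the $N_G(H)$-core of $\bP$. By Proposition \ref{finite}, it determines the orbit of $\bP$. Conversely, conjugate primes have the same image by (E1).
\end{proof}

A \emph{family} is a nonempty set $\cF$ of subgroups closed under conjugation and taking subgroups. The colimit of the spaces $\Spc\bK^H$ over the orbits $G/H$ with $H\in\cF$ is the quotient of $\coprod_{H\in\cF}\Spc\bK^H$ by the relations $\bP\sim r_L^H(\bP)$ and $\bP\sim T_g\bP$.

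\begin{theorem}\label{quillen}
Let $\cF$ be a family containing the vertices of all primes of $\bK^G$. Then
\[
\colim_{G/H,\ H\in\cF}\Spc\bK^H\longrightarrow\Spc\bK^G
\]
is a homeomorphism for the support topologies. It is a homeomorphism for the Balmer topologies if $\bK^H$ is principally closed for all $H\in\cF$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{strata} to each $H\in\cF$. It shows that every point of the colimit is represented in $\Spc^+\bK^L$ for some $L\in\cF$. The same proposition for $G$ then shows that the map is bijective, and that each $r_H^G$ has finite fibers. By Lemma \ref{maps}, each $r_H^G$ is continuous for both topologies and open for the support topologies. This proves the first claim.

Suppose $\bK^H$ is principally closed. A Balmer-closed set $W\subseteq\Spc\bK^H$ is then the intersection of a downward directed family of supports $V(B_\alpha)$. As the fibers are finite,
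\[
r_H^G(W)=\bigcap_\alpha r_H^G(V(B_\alpha))=\bigcap_\alpha V(\Ind B_\alpha),
\]
which is closed. Since $\cF$ is finite, the map in the theorem is a closed continuous bijection.
\end{proof}

In particular, semiprime ideals of $\bK^G$ correspond to compatible families of open sets in the spaces $\Spc\bK^H$, $H\in\cF$.

To find the vertices we use a theorem of Carlson \cite{Car}: for a finite group $H$, the trivial module $\ZZ$ is a summand of a finitely generated $\ZZ H$-module with a finite filtration whose sections are induced from elementary abelian subgroups. The same holds over a field of characteristic $p$, with elementary abelian $p$-subgroups.

\begin{proposition}\label{vertices}
Every vertex has prime power order, and is elementary abelian if the action is $\ZZ$-linear. If $|G|$ is invertible in $\bK$, every vertex is trivial.
\end{proposition}

\begin{proof}
Let $H$ be a vertex. Then $\Spc^+\bK^H\neq\varnothing$, so $\unit\notin\langle\Lambda_L^H:L<H\rangle$. For $L\le H$, the composite $\unit\to\Lambda_L^H\to\unit$ of unit and counit restricts to multiplication by $[H:L]$ in $\bK$. If $|H|$ is not a prime power, the Sylow subgroups are proper and their indices have greatest common divisor $1$. A linear combination of the corresponding composites then restricts to the identity, and is invertible by (E4). So $\unit$ is a summand of a sum of objects $\Lambda_L^H$ with $L<H$, a contradiction. If $|H|$ is invertible, the same argument with $L=1$ shows that $H=1$.

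In the $\ZZ$-linear case there is an exact monoidal functor $\Fun(BH,\Perf(\ZZ))\to\cK^{hH}$ commuting with induction. Carlson's theorem shows that $\unit$ lies in the ideal generated by the $\Lambda_E^H$ with $E$ elementary abelian. So $H$ is elementary abelian.
\end{proof}

This proves Theorem \ref{main}(1). The primes with trivial vertex are exactly the ones found in \cite{HV}.

\begin{corollary}\label{embed}
The map $\bQ\mapsto\bQ^G$ is a homeomorphism of $\GSpc\bK$ onto $V(\Lambda_1)\subseteq\Spc\bK^G$, for both topologies.
\end{corollary}

\begin{proof}
For $\bP\in\Spc\bK$ we have $c(\bP)^G=r_1^G(\bP)$. So the map is a bijection onto $V(\Lambda_1)$, by Propositions \ref{finite} and \ref{strata}. It is bicontinuous because $X\in\bQ^G$ if and only if $\Res X\in\bQ$, and $B\in\bQ$ if and only if $\Ind B\in\bQ^G$.
\end{proof}

\begin{corollary}\label{ftc}
Let $G$ act on a finite tensor category $\bC$ over an algebraically closed field of characteristic $p$. For both topologies, the spectra of the stable categories satisfy
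\[
\Spc\ul{\bC^G}\cong\colim_{G/E}\Spc\ul{\bC^E},
\]
where $E$ runs over the elementary abelian $p$-subgroups.
\end{corollary}

\begin{proof}
Restriction and induction between the categories $\bC^H$ are exact and biadjoint, so they preserve projectives. They descend to the stable categories, where (E1)--(E3) hold. The exact monoidal functor from finite-dimensional representations of $H$ to $\bC^H$ commutes with induction. So, by Carlson's theorem, all vertices are elementary abelian $p$-groups. The sum of the simple objects is a thick generator of $\ul{\bC^E}$, and Theorem \ref{quillen} applies.
\end{proof}

\begin{example}
Neither family can be reduced in general. For the trivial action on $\Perf(\mathbb F_p)$, every elementary abelian $p$-subgroup is a vertex by \cite{Qui}. For the trivial action on finite spectra, every subgroup of prime power order is a vertex. Indeed, these subgroups form the derived defect base of the Borel-equivariant sphere \cite{MNN}.
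\end{example}

\begin{example}
The statement about Balmer topologies needs a hypothesis. Let $\bL$ be the category of $2\times2$ matrices of objects of $\mathsf D^b(\mathbb C)$, under matrix multiplication. Let $\bK$ consist of the sequences in $\bL$ that are eventually constant and diagonal, with eventually constant morphisms. Let $G=\ZZ/2$ exchange the two matrix indices. Then $\Spc\bK=\mathbb N\sqcup\{\infty_1,\infty_2\}$, where $\infty_i$ is the ideal on which the $i$th diagonal entry eventually vanishes. The invariant set $\mathbb N$ is closed, being the intersection of the supports of the two diagonal matrix units. But every infinite support contains some $\infty_i$, so the image of $\mathbb N$ in $\Spc\bK^G\cong\GSpc\bK$ is not closed.
\end{example}

\begin{example}
Corollary \ref{embed} fails for infinite groups. Let $G=\ZZ$ act on $\Perf(\mathbb C[x])$ by translation. There are infinitely many $G$-primes $\bQ$, and each consists of complexes with finite support. An invariant finite support is empty, so $\bQ^G=0$ for all of them.
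\end{example}

\section{Tame actions and stabilizers}

\begin{definition}
The action of $G$ on $\bK$ is \emph{tame} if $\unit\in\langle\Lambda_1\rangle$ in $\bK^G$.
\end{definition}

Every proper ideal lies in a prime. So, by Corollary \ref{embed}, the action is tame exactly when $\GSpc\bK\to\Spc\bK^G$ is a homeomorphism. Our aim is to show that tameness can be checked one prime at a time.

We first recall the ghost formalism \cite{Chr,MNN}. Fix a family $\cF$. A morphism in $\wh\bK^G$ is a \emph{ghost} if it restricts to zero on each $H\in\cF$. An object is \emph{induced} if it is a finite sum of objects induced from members of $\cF$. Let $\xi_X:X\to NX$ be the cofiber of the counit $\bigoplus_{H\in\cF}\Ind_H^G\Res^G_HX\to X$. Write $\xi^d_X:X\to N^dX$ for the $d$-fold iterate, and $W_dX$ for its fiber. Adjunction and induction on $d$ give the following facts.
\begin{enumerate}
\item[(G1)] Each $\xi_X$ is a ghost, and a composite of $d$ ghosts out of $X$ factors through $\xi_X^d$.
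\item[(G2)] The object $W_dX$ is a $d$-step extension of induced objects.
\item[(G3)] If $X$ has length at most $d$ over the induced objects, then every composite of $d$ ghosts out of $X$ vanishes.
\end{enumerate}
The functors $N$ and $W_d$ preserve $\bK^G$ and commute with passage to quotients by $G$-ideals. Except in Proposition \ref{vertexfix}, we take $\cF=\{1\}$.

The following reformulation of tameness is standard; compare \cite{MNN} and \cite[Section I.3]{NS}.

\begin{lemma}\label{tate}
The action is tame if and only if $\End_\bK(\unit)^{tG}=0$.
\end{lemma}

\begin{proof}
For $Y\in\bK^G$, the mapping spectrum $\Map_\cK(\unit,Y)$ has a $G$-action, and its homotopy fixed points compute morphisms in $\bK^G$. Its Tate construction vanishes if $Y$ is induced, and hence if $Y\in\langle\Lambda_1\rangle$. This gives one implication. It also shows that each $\xi$ induces an equivalence on Tate constructions. The colimit of the spectra $\Map_\cK(\unit,N^d\unit)$ is zero, and so is the colimit of their homotopy orbits. Therefore
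\[
\End_\bK(\unit)^{tG}\simeq\colim_d\Map_\cK(\unit,N^d\unit)^{hG}.
\]
If this vanishes, then $\xi^d_\unit=0$ for some $d$, and $\unit$ is a summand of $W_d\unit$.
\end{proof}

The next lemma is a version of Nakayama's lemma. It lets us return from $(\bK/\bI)^G$ to $\bK^G$.

\begin{lemma}\label{nakayama}
Let $\bI$ be a $G$-ideal and $X\in\bK^G$. Suppose that, for some $d$, the map $\xi_X^d$ factors through $\xi_X^{d+1}$ in $(\bK/\bI)^G$. Then $X\in\langle\Lambda_1\rangle+\bI^G$.
\end{lemma}

\begin{proof}
Since $\Ind(\bI)\subseteq\bI^G$ and $\Res(\bI^G)\subseteq\bI$, the adjunction between $\Ind$ and $\Res$ descends to the Verdier quotients. So morphisms $\Ind B\to Y$ in either $\bK^G/\bI^G$ or $(\bK/\bI)^G$ are the same as morphisms $B\to\Res Y$ in $\bK/\bI$. By (G2) and the five lemma, the functor $\bK^G/\bI^G\to(\bK/\bI)^G$ is bijective on morphisms out of $W_{d+1}X$.

By hypothesis, the composite $W_{d+1}X\to X\to N^dX$ vanishes in $(\bK/\bI)^G$. It therefore vanishes in $\bK^G/\bI^G$. In that category we get
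\[
(\id-y\circ\xi_{N^dX})\circ\xi^d_X=0
\]
for some $y:N^{d+1}X\to N^dX$. The first factor restricts to the identity in $\bK/\bI$. Its cone thus lies in $\bI^G$, so it is invertible. Hence $\xi_X^d=0$, and $X$ is a summand of $W_dX$ in $\bK^G/\bI^G$.
\end{proof}

We now consider ideals that annihilate each other and are permuted by $G$. Without duals there may be nonzero morphisms between them, so their sum need not split. The following lemma takes the place of such a splitting.

\begin{lemma}\label{key}
Let $H\le G$. Let $(\bJ_i)_{i\in G/H}$ be ideals with $T_g\bJ_i=\bJ_{gi}$ and $\bJ_i\otimes\bJ_j=0$ for $i\ne j$, and let $0$ denote the trivial coset. Suppose that there is an $H$-ideal $\bP$ with $\bP\otimes\bJ_0=0$ and $\unit\in\langle\Lambda_1^H\rangle+\bP^H$ in $\bK^H$. Then for each $n$ there is $d$ with the following property.

If $X_0,\dots,X_d\in\bK^G$ restrict to objects of length at most $n$ over $\bigcup_i\bJ_i$, and $X=X_0\otimes\dots\otimes X_d$, then $\xi_X^d$ factors through $\xi_X^{d+1}$.
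\end{lemma}

\begin{proof}
We first construct a functor $M$. Let $\wh\bJ_i\subseteq\wh\cK$ be the localizing subcategory generated by $\bJ_i$. It is a two-sided ideal. Let $\Gamma_i$ be the right adjoint of its inclusion. The full subcategory $\prod_i\wh\bJ_i$ of $\Fun(G/H,\wh\cK)$ is stable under the diagonal action of $G$ and under right multiplication by $\wh\cK$. The direct sum functor $\prod_i\wh\bJ_i\to\wh\cK$ is $G$-equivariant and commutes with right multiplication. Its right adjoint $Y\mapsto(\Gamma_iY)_i$ is therefore $G$-equivariant and lax compatible with right multiplication. Taking the cofiber of the counit, we obtain a $G$-equivariant functor $M$ and $G$-equivariant natural transformations $\eta$ and $\theta$:
\[
\bigoplus_i\Gamma_iY\longrightarrow Y\xrightarrow{\ \eta_Y\ }MY,\qquad
\theta_{Y,B}:MY\otimes B\longrightarrow M(Y\otimes B).
\]
Here $\theta_{Y,B}$ is induced by the unique maps $\Gamma_iY\otimes B\to\Gamma_i(Y\otimes B)$ over $Y\otimes B$, and $\theta_{Y,B}\circ(\eta_Y\otimes B)=\eta_{Y\otimes B}$. Let $\eta^t_Y:Y\to M^tY$ be the iterate of $\eta$. Define $\theta^t_{Y,B}:M^tY\otimes B\to M^t(Y\otimes B)$ by
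\[
\theta^0=\id,\qquad\theta^{t+1}_{Y,B}=M(\theta^t_{Y,B})\circ\theta_{M^tY,B}.
\]
By naturality of $\eta$,
\begin{equation}\label{compat}
\theta^t_{Y,B}\circ(\eta^t_Y\otimes B)=\eta^t_{Y\otimes B}.
\end{equation}

Next we claim that $\theta^t_{Y,B}=0$ for all $Y\in\wh\cK$ if $B\in\bK$ has length at most $t$ over $\bigcup_i\bJ_i$. Suppose first that $B\in\bJ_i$. Then $\Gamma_jY\otimes B=0$ for $j\ne i$. So $\theta_{Y,B}$ factors through the cofiber of $\Gamma_i(Y\otimes B)\to Y\otimes B$, which is zero because $Y\otimes B\in\wh\bJ_i$. In general, naturality lets us disregard summands, and we induct on $t$. Take a triangle $B'\to B\xrightarrow{q}B''$, where $B'$ has length at most $t$ and $B''\in\bJ_i$. The map $\theta^t_{Y,B}$ vanishes on $M^tY\otimes B'$, so it equals $u\circ(M^tY\otimes q)$ for some $u$. Then
\begin{align*}
\theta^{t+1}_{Y,B}&=M(u)\circ M(M^tY\otimes q)\circ\theta_{M^tY,B}\\
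&=M(u)\circ\theta_{M^tY,B''}\circ(M^{t+1}Y\otimes q)=0 .
\end{align*}
This proves the claim.

Now we bound the fiber of $\eta^n$. By hypothesis, $\unit\in\bK^H$ has some finite length $m$ over $\Ind_1^H(\bK)\cup\bP^H$. Let $Z\in\wh\bK^H$ have underlying object in $\wh\bJ_0$. Then $\bP^H\otimes Z=0$, so by (E2) the object $Z\cong\unit\otimes Z$ has length at most $m$ over the objects induced from the trivial subgroup. For $Y\in\wh\bK^G$, the fiber of $\eta_Y$ is $\Ind_H^GZ$ with $Z=\Gamma_0\Res^G_HY$. Hence the fiber of $\eta_Y^n$ has length at most $d:=mn$ over the induced objects. By (G3), $\xi^d_Y$ factors through $\eta^n_Y$.

Finally let $X=X_0\otimes\dots\otimes X_d$. By \eqref{compat}, the map $\eta_X^n$ is the composite
\[
X\to M^n(\unit)\otimes X_0\otimes\dots\otimes X_d\to M^n(X_0)\otimes X_1\otimes\dots\otimes X_d\to\dots\to M^n(X).
\]
The last $d+1$ maps are obtained by tensoring maps $\theta^n_{-,X_j}$ with identities, so they are ghosts by the claim. By (G1), $\eta_X^n$ factors through $\xi_X^{d+1}$, and hence so does $\xi_X^d$.
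\end{proof}

We can now prove Theorem \ref{main}(2), in a slightly stronger form.

\begin{theorem}\label{local}
If $\bQ\in\Spc\bK^G$ has a nontrivial vertex, then there is $\bP\in\Spc\bK$ such that $r_1^G(\bP)\subseteq\bQ$ and $G_\bP$ does not act tamely on $\bK/\bP$. Consequently, the following are equivalent:
\begin{enumerate}
\item $\GSpc\bK\to\Spc\bK^G$ is a homeomorphism;
\item $G$ acts tamely on $\bK$;
\item $G_\bP$ acts tamely on $\bK/\bP$ for every $\bP\in\Spc\bK$;
\item $\End_{\bK/\bP}(\unit)^{tG_\bP}=0$ for every $\bP\in\Spc\bK$.
\end{enumerate}
These conditions hold if $|G_\bP|$ is invertible in $\bK/\bP$ for every $\bP$.
\end{theorem}

\begin{proof}
By assumption, $\Lambda_1\in\bQ$. Consider the $G$-ideals $\bI$ with $\bI^G\subseteq\bQ$. They include $0$, by (E4), and are closed under unions of chains. Choose a maximal one $\bI$; it is proper. If $G$-ideals $\bI_1,\bI_2\supseteq\bI$ satisfy $\bI_1\otimes\bI_2\subseteq\bI$, then $\bI_1^G\otimes\bI_2^G\subseteq\bQ$. So one of $\bI_1^G,\bI_2^G$ lies in $\bQ$, and $\bI_1$ or $\bI_2$ equals $\bI$. Thus $\bI$ is a $G$-prime. By Proposition \ref{finite}, $\bI=c(\bP)$ for some prime $\bP$, and $r_1^G(\bP)=\bI^G\subseteq\bQ$.

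Put $H=G_\bP$, and let $\bP_i$, $i\in G/H$, be the translates of $\bP=\bP_0$. Set $\bJ_i=\bigcap_{j\ne i}\bP_j$, where the empty intersection is $\bK$. Then
\[
\bJ_i\otimes\bJ_j\subseteq\bI\quad(i\ne j),\qquad\bP\otimes\bJ_0\subseteq\bI .
\]
The $\bP_i$ are incomparable and $\bP$ is prime, so $\bJ_0\not\subseteq\bP$. The $G$-ideal $\bJ=\sum_i\bJ_i$ therefore strictly contains $\bI$, and there is an object $X\in\bJ^G\setminus\bQ$. Its restriction to $\bK$ has some finite length $n$ over $\bigcup_i\bJ_i$. The restriction of $X\otimes Y$ has length at most $n$ as well, for every $Y\in\bK^G$.

Suppose that $H$ acts tamely on $\bK/\bP$. By (G3), some $\xi^d_\unit$ vanishes in $(\bK/\bP)^H$. Lemma \ref{nakayama}, applied to $H$ and $\bP$, gives $\unit\in\langle\Lambda_1^H\rangle+\bP^H$ in $\bK^H$. So the images of $\bP$ and the $\bJ_i$ in $\bK/\bI$ satisfy the hypotheses of Lemma \ref{key}. Combining that lemma with Lemma \ref{nakayama} for $G$ and $\bI$, we find a number $d$ such that
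\[
X\otimes Y_1\otimes X\otimes Y_2\otimes\dots\otimes Y_d\otimes X\in\langle\Lambda_1\rangle+\bI^G\subseteq\bQ
\]
for all $Y_1,\dots,Y_d\in\bK^G$. As $\bQ$ is prime, this forces $X\in\bQ$, a contradiction. This proves the first assertion, and with it (3)$\Rightarrow$(2).

We have already seen that (1) and (2) are equivalent, and (3) and (4) are equivalent by Lemma \ref{tate}. For (2)$\Rightarrow$(3), apply the monoidal functor $\bK^G\to\bK^{G_\bP}\to(\bK/\bP)^{G_\bP}$, which sends $\Lambda_1$ to a sum of copies of $\Lambda_1^{G_\bP}$. The last assertion is Proposition \ref{vertices} for the action of $G_\bP$ on $\bK/\bP$.
\end{proof}

Under additional hypotheses we can say more about each vertex. This lets us discard from $\cF$, in Theorem \ref{main}(1), the subgroups without fixed points.

\begin{proposition}\label{vertexfix}
If $\bK$ is half-rigid and principally closed, then every vertex fixes a point of $\Spc\bK$.
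\end{proposition}

\begin{proof}
By Proposition \ref{strata}, we may replace $G$ by the vertex. So assume that $G\ne1$ fixes no prime; we show that $\unit\in\langle\Lambda_L:L<G\rangle$. We use ghosts for the family of proper subgroups.

For each $\bP$ there are $g$ and $B$ with $B\notin\bP$ and $T_gB\in\bP$, by Proposition \ref{finite}. So the constructible sets $V(B)\setminus V(T_gB)$ cover the spectral space $\Spc\bK$, and finitely many of them suffice. This gives a finite $G$-stable set $\mathcal S$ of ideals such that none of the subsets $\mathcal S(\bP)=\{\bI\in\mathcal S:\bI\not\subseteq\bP\}$ is $G$-stable. For $U\subseteq\mathcal S$ put $\bI_U=\bigcap_{\bI\in U}\bI$, and let $\bF_d=\sum_{|U|=d}\bI_U$. These $G$-ideals decrease from $\bF_0=\bK$ to $0$.

Let $|U|=d$. If $U$ is $G$-stable, then $\bI_U\subseteq\bF_{d+1}$. Indeed, a prime $\bP\not\supseteq\bI_U$ has $U\subsetneq\mathcal S(\bP)$, so $\bP\not\supseteq\bF_{d+1}$, and all ideals are semiprime. If $U'\neq U$ also has size $d$, then $\bI_U\cap\bI_{U'}\subseteq\bF_{d+1}$. In $\bL=\bK/\bF_{d+1}$ there are then no nonzero morphisms from $B\in\bI_U$ to $B'\in\bI_{U'}$. This is because such a morphism corresponds to a map from $\unit$ to a product of $B'$ with a dual of $B$, and that product is zero.

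It follows that the colocalization $\Gamma$ of $\wh\bL$ onto the localizing subcategory generated by $\bF_d$ is the direct sum of the colocalizations for the $\bI_U$, where $|U|=d$ and $U$ is not $G$-stable. The group permutes these summands with proper stabilizers. So $\Gamma Y$ is induced for every $Y\in\wh\bL^G$.

We prove by induction that $\xi^d_\unit=0$ in $(\bK/\bF_d)^G$. This is trivial for $d=0$. Morphisms from $\unit$ to the cofiber of $\Gamma N^d\unit\to N^d\unit$ in $\wh\bL^G$ are the morphisms $\unit\to N^d\unit$ in $(\bK/\bF_d)^G$. So the statement for $d$ implies that $\xi^d_\unit$ factors through $\Gamma N^d\unit$ in $\wh\bL^G$. Ghosts vanish on this induced object, so $\xi_\unit^{d+1}=0$ in $\bL^G$. For large $d$ we conclude that $\unit$ is a summand of $W_d\unit$ in $\bK^G$.
\end{proof}

\begin{example}
The condition on orders in Theorem \ref{local} is not necessary. The Galois action of $G=\ZZ/p$ on $\Perf(\mathbb F_{p^p})$ fixes the unique prime, but it is tame by the normal basis theorem.
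\end{example}

\begin{example}
The new primes cannot be read off from $\Spc\bK$. Let
\[
R=\mathbb F_p[u_1,u_2,\dots]/(u_i^{i+1},\ u_iu_j\text{ for }i\ne j),
\]
with $u_i$ in cohomological degree $-2i$ and zero differential. Let $G=\ZZ/p$ act trivially on $\bK=\Perf(R)$. The algebra $R$ is a union of finite-dimensional connective local algebras. Over each of these, every nonzero perfect module generates the unit ideal. Hence $\Spc\bK$ is a point.

Choose a nonzero class $\zeta\in H^2(G,\mathbb F_p)$. For each set $S$ of positive integers, $f_S=\sum_{i\in S}\zeta^iu_i$ is an endomorphism of $\unit$ in $\bK^G$. If $S$ is infinite, then $f_S$ is not nilpotent, so the open set $\{\bQ:\cone(f_S)\in\bQ\}$ is nonempty. If $S\cap S'=\varnothing$, then $f_Sf_{S'}=0$, so the two open sets are disjoint. Thus $\Spc\bK^G$ has infinitely many disjoint nonempty open subsets, and is not Noetherian.
\end{example}

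\begin{example}
Tameness cannot be tested on subgroups of prime order. Let $p$ be odd, $\kk=\mathbb F_{p^2}$ and $E=(\ZZ/p)^2$. Let $\zeta_1,\zeta_2$ be the Bocksteins of a basis of $H^1(E,\mathbb F_p)$, and put $\zeta=\zeta_1+\lambda\zeta_2$ with $\lambda\in\kk\setminus\mathbb F_p$. Since $p$ is odd and $\zeta$ has even degree, $\zeta$ acts as zero on its cone in $\Fun(BE,\Perf(\kk))$ \cite[Section 5.9]{Ben}. So this cone has a right unital multiplication. Under this condition, Burklund's theorem \cite[Theorem 1.5]{Bur} makes $R=\cone(\zeta^3)$ an $\mathbb E_2$-algebra in $\Fun(BE,\Perf(\kk))$. We obtain an enhanced action of $E$ on the monoidal category $\Perf(R)$, with $\End(\unit)=R$.

On each subgroup $C$ of order $p$, the class $\zeta$ is invertible in Tate cohomology. So $R^{tC}=0$, and $C$ acts tamely. But the support variety of $R$ is the line $\zeta=0$, so $R$ is not perfect over $\kk E$. As $E$ is a $p$-group, this gives $R^{tE}\ne0$. Thus $E$ is a vertex, although none of its subgroups of order $p$ is.
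\end{example}

\end{document}
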